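# A short proof that bouquet types determine the bases of a toric ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosta, Thoma and Vladoiu proved that two toric ideals with the same bouquet ideal and the same bouquet types have corresponding minimal Markov bases, indispensable elements, initial ideals and reduced Gröbner bases. We give a one-page proof. The natural isomorphism between the two lattices extends, in each direction, to a linear map that commutes with taking positive parts. Such a map pushes walks forward and pulls monomial orders back. The same map yields the strongly robust simplicial complex. We also give a short direct proof of their theorem that robust toric ideals of codimension two are strongly robust.

## 1. The theorem

### Toric ideals

Let $K$ be a field, let $A$ be an integer matrix with $n$ columns, and put $L=\ker A\subseteq\mathbb Z^n$. All kernels are taken over $\mathbb Z$. Vectors are compared coordinatewise, and we write $a^+=\max(a,0)$ and $a^-=(-a)^+$. The toric ideal $I_A\subseteq K[x_1,\dots,x_n]$ is generated by the binomials
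$$f_u=x^{u^+}-x^{u^-},\qquad u\in L.$$

A finite set $M\subseteq L$ is a *Markov basis* if any $a,b\in\mathbb N^n$ with $a-b\in L$ are joined by a walk in $\mathbb N^n$ with steps in $\pm M$. It suffices to join $v^+$ to $v^-$ for every $v\in L$: translating the walk for $v=a-b$ by $\min(a,b)$ joins $a$ to $b$.

In Markov bases we identify $u$ with $-u$. The union of the inclusion-minimal Markov bases is the *universal Markov basis*. Their intersection $S(A)$ is the set of *indispensable* elements. The *universal Gröbner basis* is the union of the reduced Gröbner bases of $I_A$.

### Bouquets

We recall the construction of Petrović, Thoma and Vladoiu [PTV]. Regard the coordinates $v_1,\dots,v_n$ as linear forms on $L$; these are the rows of a Gale transform of $A$. The indices whose form is zero, if there are any, make up the *free bouquet*. The other indices are grouped into *bouquets* by proportionality of their forms. Let $B_1,\dots,B_s$ be all the bouquets.

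For a non-free bouquet $B_i$, let $(c_j)_{j\in B_i}$ be the nonzero integers with greatest common divisor $1$, the first of them positive, such that the form $v_j/c_j$ on $L$ is independent of $j\in B_i$. The bouquet is *mixed* if some $c_j$ is negative, and *non-mixed* otherwise. On the free bouquet take any nonzero integers $c_j$, the first positive. Define
$$D:\mathbb Z^s\to\mathbb Z^n,\qquad (Du)_j=c_ju_i\quad (j\in B_i).$$
This map is injective. Its image contains $L$, because $v_j/c_j$ is an integer for $v\in L$ by Bézout's identity. So $D$ restricts to an isomorphism $\ker(AD)\to L$. The ideal $I_{AD}$ is the *bouquet ideal* of $A$.

Following [KTV], we call $A$ and $I_A$ *$T_\omega$-robust* if
$$\ker(AD)=\ker T\qquad\text{and}\qquad \omega=\{i: B_i\text{ is non-mixed}\}.$$
The first condition says that the bouquet ideal is $I_T$. The bouquet $B_i$ is free exactly when the $i$th coordinate vanishes on $\ker T$, so freeness depends only on $T$.

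For a second matrix $A'$ with bouquet ideal $I_T$ we use primed notation and variables $y_1,\dots,y_{n'}$. We then have a group isomorphism
$$\varphi=D'D^{-1}:L\to L'.$$

**Theorem 1** (Kosta–Thoma–Vladoiu [KTV, Theorems 2.2 and 2.3]). *Let $A$ and $A'$ be $T_\omega$-robust.*

**(a)** *A set $M\subseteq L$ is a (minimal) Markov basis of $A$ if and only if $\varphi M$ is a (minimal) Markov basis of $A'$. Hence $\varphi$ gives bijections between the indispensable elements and between the universal Markov bases.*

**(b)** *For every monomial order $<$ on $K[x]$ there is a monomial order $<'$ on $K[y]$ such that, for every $X\subseteq L$:*

- *$\operatorname{in}_<(I_A)=(x^{u^+}:u\in X)$ if and only if $\operatorname{in}_{<'}(I_{A'})=(y^{(\varphi u)^+}:u\in X)$;*
- *$\{f_u:u\in X\}$ is the reduced Gröbner basis of $I_A$ for $<$ if and only if $\{f_{\varphi u}:u\in X\}$ is the reduced Gröbner basis of $I_{A'}$ for $<'$.*

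*Hence $\varphi$ gives bijections between the sets of reduced Gröbner bases and between the universal Gröbner bases.*

### Previous work

The case without mixed bouquets is [PTV, Theorem 3.7]. The only proof of the general case that I know is the original one. It checks (a) coordinate by coordinate in five cases, according to bouquet type and sign. For (b) it represents the initial ideal by a weight vector, redistributes the weights over the bouquets of $A'$, and checks divisibility in five further cases. The monotonicity result behind the strongly robust complex [KTV, Proposition 3.3] takes a third case analysis.

Two later results are close to ingredients of our proof. Onn, Thoma and Vladoiu [OTV, Theorem 3.1] apply a linear map to walks to show that a Markov basis of $A$ projects to a Markov basis of the bouquet ideal. Our proof of (a) uses the same idea. Clarke, Kosta and Milner [CKM] show, in their study of distance reduction, that divisibility of positive parts is preserved in one direction along the poset of the sets $\omega$.

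### What is new

The theorems below are those of [KTV]; the contribution is their proofs.

- One construction, Lemma 2, replaces all three case analyses.
- The order $<'$ is a pullback of $<$. No weight vector is needed, and the two orders select corresponding leading terms in *every* pair $f_u,f_{\varphi u}$.
- The codimension two theorem is proved with one lattice triangle, in place of the Hilbert basis theory of [PS] and [Su].

Our proof of Theorem 1 does not need the standing hypothesis $L\cap\mathbb N^n=\{0\}$ of [KTV]. Its only outside input is the textbook fact that every reduced Gröbner basis of $I_A$ consists of binomials $f_u$ with $u\in L$ [St, Corollary 4.4].

## 2. Proof of Theorem 1

**Lemma 2.** *Let $A$ be $T_\omega$-robust and $A'$ be $T_{\omega'}$-robust, with $\omega\subseteq\omega'$. Then $\varphi$ extends to a linear map $P:\mathbb Q^n\to\mathbb Q^{n'}$ whose matrix is nonnegative and which satisfies $P(a^\pm)=(Pa)^\pm$ for all $a$.*

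*Proof.* Let $j\in B_i'$. If $B_i'$ is free, put $(Pa)_j=0$. Otherwise choose $k\in B_i$ such that $c_k$ has the same sign as $c'_j$. This is possible because $B_i$ always has a positive coefficient, and is mixed whenever $B_i'$ is. Put
$$(Pa)_j=\frac{c'_j}{c_k}\,a_k .$$
Then $PDu=D'u$ for $u\in\ker T$, so $P$ extends $\varphi$. Each coordinate of $Pa$ is a nonnegative multiple of a single coordinate of $a$, which gives the other assertions. ∎

In Theorem 1 we have $\omega=\omega'$. So the lemma gives an extension $P$ of $\varphi$ and also an extension $Q$ of $\varphi^{-1}$.

**Proof of (a).** Let $M$ be a Markov basis of $A$ and let $v\in L$. Take a walk in $\mathbb N^n$ from $v^+$ to $v^-$ with steps in $\pm M$, and apply $P$. The result is a walk from $(\varphi v)^+$ to $(\varphi v)^-$ with steps in $\pm\varphi M$. Its points are nonnegative because $P$ is nonnegative. They are integral because the starting point and the steps are integral. Since $\varphi$ is onto, $\varphi M$ is a Markov basis of $A'$.

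The converse follows by using $Q$. The bijection $\varphi$ respects inclusions, unions, intersections and negation, which gives the rest of (a). ∎

**Proof of (b).** For $u,v\in L$, say that *$u$ divides $v$* if $u^+\le v^+$. Call $u$ *oriented* if $x^{u^+}>x^{u^-}$. The reduced Gröbner basis consists of binomials $f_u$, so $\operatorname{in}_<(I_A)$ is generated by the monomials $x^{u^+}$ with $u$ oriented. The two conditions on $X$ therefore read as follows.

1. The monomials $x^{u^+}$, $u\in X$, generate $\operatorname{in}_<(I_A)$ if and only if every oriented vector is divisible by an element of $X$, and every element of $X$ is divisible by an oriented vector.
2. The binomials $f_u$, $u\in X$, form the reduced Gröbner basis if and only if, in addition, all elements of $X$ are oriented and, for distinct $u,v\in X$, the vector $u$ divides neither $v$ nor $-v$.

So it suffices to show that $\varphi$ preserves divisibility and, for a suitable $<'$, orientation, each in both directions.

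For divisibility, applying $P$ and $Q$ gives
$$u^+\le v^+\iff(\varphi u)^+\le(\varphi v)^+ .$$

For orientation, choose an integer $N\ge1$ such that $NQ$ has integer entries. Define $<'$ by comparing $y^a$ and $y^b$ as $x^{NQa}$ and $x^{NQb}$ compare under $<$, breaking ties lexicographically. This is a monomial order, since $NQ$ is linear and nonnegative. For $0\ne u\in L$ we have $NQ(\varphi u)^\pm=Nu^\pm$, and these two vectors are distinct. Hence
$$y^{(\varphi u)^+}>'y^{(\varphi u)^-}\iff x^{Nu^+}>x^{Nu^-}\iff x^{u^+}>x^{u^-},$$
as required.

The same argument applies to $\varphi^{-1}$, which gives the stated bijections. ∎

This completes the proof of Theorem 1. The next two sections treat the other two principal results of [KTV].

## 3. The strongly robust complex

The *Graver basis* $\operatorname{Gr}(A)$ consists of the nonzero $u\in L$ with the following property: the only $z\in L$ having each $z_j$ weakly between $0$ and $u_j$ are $z=0$ and $z=u$. This property is unaffected by repeating coordinates or multiplying them by nonzero numbers. So $\operatorname{Gr}(A)=D\operatorname{Gr}(T)$, as was first shown in [PTV, Theorem 1.11].

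The Graver basis is a Markov basis [St, Chapters 4 and 5], so it contains $S(A)$. The ideal $I_A$ is *strongly robust* if $S(A)=\operatorname{Gr}(A)$ [Su]. When $L\cap\mathbb N^n=\{0\}$, this is equivalent to $\operatorname{Gr}(A)$ being a minimal Markov basis, because $\operatorname{Gr}(A)$ then contains every minimal Markov basis [CTV2, Theorem 2.3].

Let $T$ be *simple*, meaning that its bouquets are singletons. Consider the sets $\omega\subseteq\{1,\dots,s\}$ that contain no free index. Each of them occurs: the partial Lawrence lifting $\Lambda(T)_\omega$, whose kernel is
$$\{(u,(-u_i)_{i\notin\omega}):u\in\ker T\},$$
is $T_\omega$-robust. By Theorem 1(a), the set
$$S_\omega(T)=D^{-1}S(A)\subseteq\operatorname{Gr}(T)$$
is the same for all $T_\omega$-robust $A$. Put $\Delta_T=\{\omega:S_\omega(T)=\operatorname{Gr}(T)\}$.

**Corollary 3** ([KTV, 3.3 and 3.5–3.7]). *If $\omega\subseteq\omega'$, then $S_\omega(T)\supseteq S_{\omega'}(T)$. Hence $\Delta_T$ is a simplicial complex. A $T_\omega$-robust ideal, in particular $I_{\Lambda(T)_\omega}$, is strongly robust if and only if $\omega\in\Delta_T$.*

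*Proof.* Take $A$ and $A'$ as in Lemma 2. The first paragraph of the proof of Theorem 1(a) uses only $P$. So for every minimal Markov basis $M$ of $A$, the set $\varphi M$ is a Markov basis of $A'$, and therefore contains $S(A')$. Intersecting over all $M$ gives $\varphi S(A)\supseteq S(A')$. This is the first claim, and it shows that $\Delta_T$ is closed under taking subsets. The last claim follows from $S(A)=DS_\omega(T)$ and $\operatorname{Gr}(A)=D\operatorname{Gr}(T)$. ∎

## 4. Codimension two

In this section assume $L\cap\mathbb N^n=\{0\}$. Equivalently, some strictly positive vector is orthogonal to $L$. Every nonzero element of $L$ then has entries of both signs.

A *circuit* is a nonzero element of $L$ with minimal support whose entries have greatest common divisor $1$. The ideal $I_A$ is *robust* if its universal Gröbner basis, taken up to signs, is a minimal generating set. We identify $u$ with $f_u$ and use two standard facts.

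- A finite subset of $L$ is a Markov basis if and only if its binomials generate $I_A$ [DS, Theorem 3.1].
- The circuits lie in the universal Gröbner basis, which lies in the Graver basis [St, Proposition 4.11].

**Theorem 4** ([KTV, Theorem 4.5 and Corollary 4.6]). *If $L$ has rank two, the following are equivalent:*

1. *$I_A$ is robust;*
2. *every circuit is indispensable;*
3. *$I_A$ is strongly robust.*

The proof in [KTV] combines the Hilbert basis description of indispensable binomials [PS, Theorem 3.7], Sullivant's description of the Graver basis and his criterion for strong robustness [Su, Corollary 2.5 and Lemma 2.7], and Tatakis's theorem that the generators of a robust toric ideal are indispensable [Ta, Theorem 5.10]. We use none of these.

Call $u=v+w$, with $u,v,w\in L\setminus\{0\}$, a *splitting* of $u$ if $v\le u^+$. Equivalently, no index $j$ has $v_j>0>w_j$. These are the proper semiconformal decompositions of [HS]. Since $u$ has entries of both signs,
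$$tu\le u^+\ \text{ implies }\ 0\le t\le1\qquad(t\in\mathbb R).\tag{$*$}$$
In particular, if the entries of $u$ have greatest common divisor $1$, the two parts of any splitting are linearly independent. This applies to circuits and to elements of the Graver basis.

The next lemma is known ([HS, Lemma 3.10], [CTV1, Proposition 1.1]). We include its proof for completeness.

**Lemma 5.** *A nonzero $u\in L$ is indispensable if and only if it has no splitting.*

*Proof.* If $u$ has no splitting, then $u^+$ and $u^-$ are the only points of $(u^++L)\cap\mathbb N^n$. So every Markov basis contains $\pm u$.

If $u=v+w$ is a splitting, any step $a\to a-u$ in $\mathbb N^n$ can be replaced by $a\to a-v\to a-u$, since $a\ge u^+\ge v$. By $(*)$, neither $v$ nor $w$ is $\pm u$. Replacing $\pm u$ by $v$ and $w$ in any Markov basis thus gives a Markov basis without $\pm u$. ∎

**Proof of Theorem 4.**

*(1) ⇒ (2).* Every reduced Gröbner basis is a generating subset of the universal Gröbner basis. By (1) it equals the universal Gröbner basis up to signs, and so it contains every circuit up to sign.

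Suppose a circuit $u$ has a splitting $u=v+w$. As $v$ and $w$ are independent, there is a vector $\lambda$ with $\lambda\cdot v>0>\lambda\cdot w$. After adding a large positive vector orthogonal to $L$, we may assume that $\lambda$ is positive. The point
$$a=u^+-v=u^-+w\in\mathbb N^n$$
has smaller $\lambda$-weight than both $u^+$ and $u^-$. For a monomial order refining $\lambda$, both $x^{u^+}$ and $x^{u^-}$ therefore lie in the initial ideal. Then neither $f_u$ nor $-f_u$ belongs to the reduced Gröbner basis, a contradiction.

*(2) ⇒ (3).* Suppose $u\in\operatorname{Gr}(A)$ has a splitting. Then the convex planar set
$$C=\{z\in\mathbb RL: z\le u^+\}$$
contains $0$, $u$ and a point of $L$ off the line $\mathbb Ru$. Choose such a point $v$ so that the triangle with vertices $0,u,v$ has least area. This triangle lies in $C$. It contains no other point of $L$: there is none strictly between $0$ and $u$, and any other would give a smaller area. By Pick's formula, $v$ and $w=u-v$ form a basis of $L$.

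Since $u\in\operatorname{Gr}(A)$, some index $j$ has $v_jw_j<0$. Put
$$q=\alpha v+\beta w,\qquad(\alpha,\beta)=\frac{(|w_j|,|v_j|)}{\gcd(v_j,w_j)} .$$
Then $q$ generates the rank one lattice $\{z\in L:z_j=0\}$, so it is a circuit. But $u=v+w$ is a splitting, and the vectors $\alpha v,\beta w\in L$ have the same sign patterns as $v,w$. So $q=\alpha v+\beta w$ is a splitting too, contradicting (2).

*(3) ⇒ (1).* The universal Gröbner basis is a Markov basis, so it lies between $S(A)$ and $\operatorname{Gr}(A)$. By (3) it equals $S(A)$, and is therefore minimal. ∎
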